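# A short proof of Xia's characterization of the ANR impossibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia determined exactly when an anonymous, neutral and resolute voting rule exists, for ballots and decisions that are ranked lists or committees. We give a one-page proof that uses no group theory. One direction rotates periodic words around circles. The other splits ties until they stop splitting, and then applies one double count. The proof treats all four combinations of lists and committees at once, and it also covers weak orders, grades and ballots of mixed lengths. In Xia's settings it gives a polynomial-time rule whenever any such rule exists.

## 1. The theorem

Let $A$ be a set of $m$ alternatives. Let $\mathcal L_j$ be the set of ranked lists of $j$ distinct alternatives, and let $\mathcal M_j$ be the set of $j$-element subsets of $A$, called committees.

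Fix a set $\mathcal E$ of *ballots*, a set $\mathcal D$ of *decisions* and a number $n$ of voters. A *profile* is an element of $\mathcal E^n$. An *ANR rule* (anonymous, neutral, resolute) is a map $r:\mathcal E^n\to\mathcal D$ with two properties:

- **Anonymity:** reordering the ballots of a profile $P$ does not change $r(P)$.
- **Neutrality:** $r(\pi P)=\pi\, r(P)$ for every permutation $\pi$ of $A$.

Let $(m_1,\dots,m_t)$ be a partition of $m$ into positive integers. Each integer vector $(\ell_1,\dots,\ell_t)$ with $0\le \ell_i\le m_i$ and $\sum_i\ell_i=\ell$ defines a *coin*, of value

$$
\begin{cases}
\operatorname{lcm}\{\,m_i:\ \ell_i>0\,\} & \text{if } \mathcal E=\mathcal L_\ell,\\[3pt]
\operatorname{lcm}\{\,m_i/\gcd(m_i,\ell_i):\ 1\le i\le t\,\} & \text{if } \mathcal E=\mathcal M_\ell.
\end{cases}\tag{1}
$$

These values form the sets $\mathrm{Coins}^{\circledast}(\vec m,\ell)$ and $\mathrm{Coins}^{\oslash}(\vec m,\ell)$ of [8]. Indeed, $m_i/\gcd(m_i,\ell_i)$ equals $\operatorname{lcm}(m_i,\ell_i)/\ell_i$ when $\ell_i>0$, and equals $1$ when $\ell_i=0$.

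**Theorem 1 (Xia [8, Theorem 1]).** *Let $m\ge2$, $n\ge1$ and $1\le k,\ell\le m$. Let $\mathcal E\in\{\mathcal L_\ell,\mathcal M_\ell\}$ and $\mathcal D\in\{\mathcal L_k,\mathcal M_k\}$. No ANR rule exists if and only if some partition $(m_1,\dots,m_t)$ of $m$ satisfies both of the following.*

- ***Sub-vector constraint.*** *If $\mathcal D=\mathcal L_k$, fewer than $k$ parts equal $1$. If $\mathcal D=\mathcal M_k$, no subcollection of the parts sums to $k$.*
- ***Change-making constraint.*** *The number $n$ is a sum of coins (1), with repetitions allowed.*

## 2. Previous work and what is new

Moulin [6] settled the case $(\mathcal E,\mathcal D)=(\mathcal L_m,\mathcal L_1)$, and Bubboloni and Gori [2] settled $(\mathcal L_m,\mathcal L_m)$. Further group-theoretic treatments of full rankings appear in [3] and [7, Appendix E.1]. Feys [4] recently studied tie-breaking through the orbits of stabilizers in an abstract setting.

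The only proof of Theorem 1 in full generality that I know is Xia's [8, Appendices B.2 and C.2–C.4]. It has three stages.

1. It chooses a representative of each equivalence class of profiles, and reduces impossibility to the existence of a "problematic" permutation group.
2. It derives divisibility conditions on orbit sizes from the orbit–stabilizer theorem and Lagrange's theorem, separately for lists and committees.
3. It constructs a group from a partition. For list ballots this group is cyclic. For committee ballots it is built from the prime factorization of $\operatorname{lcm}(m_1,\dots,m_t)$, and a further stabilizer computation is needed.

On the algorithmic side, Xia's *most equitable rules* are ANR whenever an ANR rule exists. They can be computed in polynomial time for full rankings [8] and in some other special cases, and in quasipolynomial time for general lists and committees [9].

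**What is new.**

- **A simpler proof of Theorem 1.** An explicit rule and one double count replace stages 1 and 2. A single permutation replaces both constructions of stage 3. The proof needs no representatives, stabilizers or prime factorizations, and it relies on no cited result.
- **A more general statement (Theorem 2).** It allows any ballots and decisions that give a mark to each alternative. Stating the result this way removes the case distinctions. The criterion for general spaces in [8, Appendix E] ranges over all permutation groups, whereas ours ranges over partitions.
- **A polynomial-time ANR rule** in every case of Theorem 1 in which an ANR rule exists (Corollary 3).

**Borrowed ideas.** Cyclic profiles are classical, and Xia uses our permutation $\sigma$ for list ballots. Xia's proof for committee ballots contains a double count within a group orbit. We observe that such a count needs no group. Our tie-splitting procedure is the standard *colour refinement* of graph isomorphism testing (see [1]), applied to the table of voters against alternatives. Colour refinement on election graphs also appears in [5], for a different purpose. Recounting among tied alternatives is an old device for full rankings, which I recall from Moulin's treatment.

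## 3. The proof

### 3.1 Markings

A *marking* is a function $x:A\to\mathbb Z$, and $x(a)$ is the *mark* of $a$. A permutation $\pi$ of $A$ acts on markings by $(\pi x)(\pi a)=x(a)$.

We identify a committee with its indicator function. We identify a list of length $j$ with the marking that gives $j,j-1,\dots,1$ to the listed alternatives, in order, and $0$ to the others. Both identifications respect permutations of $A$.

From now on, $\mathcal E$ and $\mathcal D$ are any finite nonempty sets of markings that are closed under permutations of $A$.

For a ballot $x$ and a nonempty set $B\subseteq A$, let $g(x,B)$ be the greatest common divisor of the multiplicities of the marks of $x$ on $B$. These multiplicities sum to $|B|$, so $g(x,B)$ divides $|B|$. Given a partition of $A$ into nonempty blocks, define the *coin* of $x$ by

$$
c(x)=\operatorname{lcm}\left\{\frac{|B|}{g(x,B)}:\ B\text{ is a block}\right\}.
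$$

Call the partition an *obstruction* if

- **(a)** no decision is constant on every block, and
- **(b)** $n$ is a sum of coins $c(x)$ with $x\in\mathcal E$, repetitions allowed.

**Theorem 2.** *An ANR rule exists if and only if there is no obstruction.*

### 3.2 An obstruction excludes every rule

Take an obstruction. Arrange each block in a circle, and let $\sigma$ be the permutation that moves every alternative one place along its circle.

Let $x$ be a ballot and put $c=c(x)$. In a block $B$, every multiplicity is divisible by $g(x,B)$. So we can rearrange the marks of $x$ around that circle to read as $g(x,B)$ copies of one word of length $|B|/g(x,B)$. Doing this in every block gives a ballot $y\in\mathcal E$. All the word lengths divide $c$, so $\sigma^c y=y$. Hence $\sigma$ merely reorders the batch of $c$ ballots

$$
y,\ \sigma y,\ \dots,\ \sigma^{c-1}y.
$$

Write $n$ as a sum of coins, by (b), and take one such batch for each coin in the sum. This gives a profile $P$ of $n$ ballots such that $\sigma P$ is a reordering of $P$. An ANR rule $r$ would satisfy

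$$
r(P)=r(\sigma P)=\sigma\,r(P).
$$

Then $r(P)$ would be constant on every block, contradicting (a). ∎

### 3.3 Without an obstruction there is a rule

Suppose there is no obstruction. Below, sequences are compared lexicographically, and sorting means largest first, keeping repetitions.

**Splitting ties.** Given a profile $P=(x_1,\dots,x_n)$, we build an ordered partition $(B_1,\dots,B_t)$ of $A$. Start with the single block $A$ and repeat the following round.

1. The *type* of a ballot is the sorted list of its marks on $B_1$, followed by the sorted list of its marks on $B_2$, and so on.
2. The *score* of an alternative $a$ is the sorted list of the $n$ pairs $\big(\text{type of }x_j,\ x_j(a)\big)$.
3. Replace each block by its classes of equal score, in decreasing order of score.

Stop at the first round in which no block splits. This takes at most $m$ rounds.

Reordering the ballots changes no score, and so changes no block. Replacing $P$ by $\pi P$ replaces each block $B_i$ by $\pi B_i$. This follows by induction on the rounds: $\pi x_j$ gets the type that $x_j$ had, so $\pi a$ gets the score that $a$ had.

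**The final partition satisfies (b).** Fix a type that occurs in the last round. Suppose that $N$ voters cast ballots of this type, and let $x$ be one of these ballots.

Let $B$ be a block, and let $v$ be a mark that $x$ gives to exactly $q$ members of $B$. The $N$ voters together give the mark $v$ exactly $Nq$ times within $B$. All members of $B$ have the same score, so each receives $v$ from equally many of these voters. Therefore

$$
|B|\ \text{ divides }\ Nq.
$$

Taking the greatest common divisor over all marks $v$ shows that $|B|$ divides $N\,g(x,B)$. So $|B|/g(x,B)$ divides $N$ for every block $B$, and hence $c(x)$ divides $N$. Since $n$ is the sum of the numbers $N$ over all types, (b) holds.

**The rule.** The final partition is not an obstruction, so (a) fails: some decision is constant on every block. Such a decision is determined by its sequence of values on $B_1,\dots,B_t$. Let $r(P)$ be the one with the largest sequence.

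The rule $r$ is anonymous because it depends only on the ordered partition. Since $\mathcal D$ is closed under permutations, the same sequences of values are available on $\pi B_1,\dots,\pi B_t$ as on $B_1,\dots,B_t$. Hence $r(\pi P)=\pi\,r(P)$. This proves Theorem 2. ∎

### 3.4 Reading off Theorem 1

Every partition $(m_1,\dots,m_t)$ of $m$ is the list of block sizes of some partition $B_1,\dots,B_t$ of $A$. It remains to identify (a) and (b) with Xia's two constraints.

A list is constant on every block exactly when each listed alternative forms a block by itself. A committee is constant on every block exactly when it is a union of blocks. So (a) is the sub-vector constraint.

Suppose a ballot $x$ names $\ell_i$ members of $B_i$. As $x$ varies, $(\ell_1,\dots,\ell_t)$ ranges over exactly the vectors allowed in (1).

- For a list, $g(x,B_i)=1$ if $\ell_i>0$, because each positive mark is used once. If $\ell_i=0$, then $g(x,B_i)=m_i$.
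- For a committee, $g(x,B_i)=\gcd(\ell_i,m_i-\ell_i)=\gcd(m_i,\ell_i)$.

In both cases $c(x)$ is the coin (1), so (b) is the change-making constraint. This proves Theorem 1. ∎

## 4. The rule runs in polynomial time

**Corollary 3.** *There is a single algorithm, running in time polynomial in $m$ and $n$, that computes an ANR rule in every setting of Theorem 1 in which an ANR rule exists.*

*Proof.* If an ANR rule exists, there is no obstruction by §3.2, so the rule of §3.3 is defined and is ANR. It runs for at most $m$ rounds. A type consists of $m$ integers between $0$ and $m$, and a score consists of $n(m+1)$ such integers. So each round takes polynomial time.

For $\mathcal D=\mathcal L_k$, the rule outputs the first $k$ singleton blocks, in order.

For $\mathcal D=\mathcal M_k$, compute the sets of subset sums

$$
S_{t+1}=\{0\},\qquad S_i=S_{i+1}\cup\big(|B_i|+S_{i+1}\big)\subseteq\{0,\dots,m\}.
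$$

Then scan $B_1,\dots,B_t$ in order. When $s$ seats remain, select $B_i$ if and only if $s-|B_i|\in S_{i+1}$. This finds the largest admissible sequence of values in $O(m^2)$ steps. ∎

## 5. Examples and scope

**The rotation.** Xia's running example for committee ballots has block sizes $(8,6)$ and $(\ell_1,\ell_2)=(6,4)$. It is handled in [8] with the group $(\mathbb Z/2)^3\times\mathbb Z/3$. In §3.2 we write $1110\,1110$ around the first circle and $110\,110$ around the second. This ballot returns to itself after $\operatorname{lcm}(4,3)=12$ rotations, and $12$ is its coin.

**The rule.** Take $A=\{1,\dots,5\}$, $\mathcal E=\mathcal D=\mathcal M_2$, and the three ballots $\{1,2\},\{2,3\},\{4,5\}$. The blocks evolve as

$$
(A)\ \longrightarrow\ (\{2\},\{1,3,4,5\})\ \longrightarrow\ (\{2\},\{1,3\},\{4,5\}).
$$

In the last round the first two ballots share a type, with coin $2$, and the third has coin $1$. Thus $n=2+1$ is a sum of coins. The rule outputs $\{1,3\}$.

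**Why symmetries of the given profile are not needed.** Let $m=n=7$, and let the ballots be the edges of a triangle and of a disjoint 4-cycle. No block splits, although no symmetry of this profile maps a vertex of the triangle to a vertex of the 4-cycle. The count in §3.3 still shows that $n$ is a sum of coins. Then §3.2 builds a different profile, a 7-cycle, in which all alternatives are symmetric, and this is all the theorem requires.

Accordingly, Corollary 3 does not compute a most equitable rule in settings where no ANR rule exists. Nor does it decide whether the axioms can be met at one given profile, a problem that in many settings is as hard as graph isomorphism [9].

**Other spaces.** Theorem 2 applies unchanged to lists or approval sets of size at most $L$, to grades from a finite scale, and to cumulative ballots. It also applies to weak orders, by marking each alternative with the index of its indifference class. Any of these may serve as the ballot space or the decision space.
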